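\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbf N}
\newcommand{\Q}{\mathbf Q}
\newcommand{\A}{\mathbf A}
\newcommand{\I}{\mathbf I}
\newcommand{\Leb}{\mathbf L}
\newcommand{\ve}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\square$\medskip}
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the Stein-Weiss inequality\\[4pt] on product spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the kernel of a strong fractional integral operator with radial power weights is dominated by $2n$ tensor products of one-parameter Stein-Weiss kernels, whose exponents are given by one formula. Wang's $n$-parameter Stein-Weiss theorem then follows from the classical theorem and Minkowski's inequality. We also correct two points in its statement.
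\end{abstract}

\section{Introduction}
For $0<\alpha<\N$, the fractional integral of order $\alpha$ on $\R^\N$ is
\[
I_\alpha f(x)=\int_{\R^\N}f(y)\,|x-y|^{\alpha-\N}dy .
\]
Its behavior with respect to power weights was found by Hardy and Littlewood \cite{HL} on the line, and by Stein and Weiss \cite{SW} in every dimension.

\medskip
\noindent{\bf Theorem A: Stein and Weiss (1958)} {\it Suppose that $0<\alpha<\N$, $1<p\le q<\infty$, and that $\gamma,\delta\in\R$ satisfy
\begin{equation}\label{classical}
\gamma<\frac{\N}{q},\qquad \delta<\frac{\N}{p'},\qquad \gamma+\delta\ge0,\qquad
\frac{\alpha}{\N}=\frac1p-\frac1q+\frac{\gamma+\delta}{\N}.
\end{equation}
Then $\big\||x|^{-\gamma}I_\alpha f\big\|_{\Leb^q(\R^\N)}\lesssim\big\||x|^\delta f\big\|_{\Leb^p(\R^\N)}$.}

\medskip
\noindent$\diamond$ {\small We write $p'=p/(p-1)$. The constants implied by $\lesssim$, $\gtrsim$ and $\approx$ depend only on dimensions and exponents.}

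\medskip
Now let $\R^\N=\R^{\N_1}\times\cdots\times\R^{\N_n}$, $0<\alpha_i<\N_i$ and $\alpha=\alpha_1+\cdots+\alpha_n$. The {\it strong fractional integral} of $f$ is
\[
\I_\alpha f(x)=\int_{\R^\N}f(y)\prod_{i=1}^n|x_i-y_i|^{\alpha_i-\N_i}dy .
\]
The kernel is a product, but the weights $|x|^{-\gamma}$ and $|x|^\delta$ are not. This prevents a direct iteration of {\bf Theorem A}.

Sawyer and Wang \cite{SaWa} settled the case $n=2$ by ``sandwiching'', that is, by comparing the weights with product power weights and then iterating. Wang \cite{W} treated every $n$. According to Remark 2.1 of \cite{W}, sandwiching still applies when $\gamma$ and $\delta$ have opposite signs, whereas the method of \cite{SaWa} breaks down for $\gamma,\delta>0$ and $n>2$. The proof in \cite{W} therefore cuts the operator into infinitely many dyadic cones. It applies the two-weight theorem of Sawyer and Wheeden \cite{SaWh} on each cone and sums by means of a decay estimate in the eccentricity. The factors with $\alpha_i/\N_i=1/p-1/q$ need a separate argument, based on Muckenhoupt and Wheeden \cite{MW}. Cones are also the method of the later papers by Sun and Wang \cite{SuW1,SuW2}.

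In this paper we show that sandwiching works for all $n$ and all admissible $\gamma,\delta$ at once. The ideas of comparison and iteration belong to \cite{SaWa}, and splitting according to the sizes of $|x|$ and $|y|$ goes back to \cite{SW}. Our contribution is a form (\ref{subsets}) of the constraints that is free of cases, together with the choice of exponents (\ref{choice}) to which it leads. Apart from elementary integration theory, we use only {\bf Theorem A}.

\section{Statement of main result}
Let $\omega(x)=|x|^{-\gamma}$ and $\sigma(x)=|x|^\delta$. Put
\[
\beta_i=\alpha_i-\N_i\Big(\frac1p-\frac1q\Big),\qquad i=1,\ldots,n.
\]
For $S\subset\{1,\ldots,n\}$, let $\alpha_S,\beta_S,\N_S$ be the sums of $\alpha_i,\beta_i,\N_i$ over $i\in S$. We call the indices {\it critical} if
\begin{equation}\label{critical}
\alpha_S-\frac{\N_S}{p}=\delta\qquad\hbox{or}\qquad \alpha_S-\frac{\N_S}{q'}=\gamma\qquad\hbox{for some }S\ne\emptyset .
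\end{equation}
A rectangle is a set $\Q=\Q_1\times\cdots\times\Q_n$, where $\Q_i\subset\R^{\N_i}$ is a cube of side $\ell_i$. For $r\ge1$, define
\[
\A_r(\Q)=\prod_{i=1}^n\ell_i^{\beta_i}
\left\{\frac1{|\Q|}\int_\Q\omega^{qr}\right\}^{\frac1{qr}}
\left\{\frac1{|\Q|}\int_\Q\sigma^{-p'r}\right\}^{\frac1{p'r}},
\qquad \A_r=\sup_\Q\A_r(\Q).
\]
Thus $\A_1$ is the multi-parameter Muckenhoupt characteristic, and $\A_r$ is its $r$-bump.

\medskip
\noindent{\bf Theorem A*:} {\it For $1<p\le q<\infty$ and $\gamma,\delta\in\R$, these four conditions are equivalent.

\smallskip
\noindent{\bf 1.} $\A_1<\infty$, and the indices are not critical.

\smallskip
\noindent{\bf 2.} Every $\beta_i$ is nonnegative, (\ref{classical}) holds, and
\begin{gather}
\alpha_i-\frac{\N_i}{p}<\delta\quad\hbox{for all }i,\qquad\hbox{if }\gamma\ge0,\ \delta\le0;\label{case1}\\
\alpha_i-\frac{\N_i}{q'}<\gamma\quad\hbox{for all }i,\qquad\hbox{if }\gamma\le0,\ \delta\ge0;\label{case2}\\
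\sum_{i=1}^n\Big(\alpha_i-\frac{\N_i}{p}\Big)_+<\delta,\qquad
\sum_{i=1}^n\Big(\alpha_i-\frac{\N_i}{q'}\Big)_+<\gamma,\qquad\hbox{if }\gamma>0,\ \delta>0,\label{case3}
\end{gather}
where $t_+=\max\{t,0\}$.

\smallskip
\noindent{\bf 3.} $\|\omega\I_\alpha f\|_{\Leb^q(\R^\N)}\lesssim\|f\sigma\|_{\Leb^p(\R^\N)}$ for all $f$.

\smallskip
\noindent{\bf 4.} $\A_r<\infty$ for some $r>1$.}

\begin{remark}\label{corrections}\rm
The equivalence of {\bf 1}, {\bf 2} and {\bf 3} is the main theorem of \cite{W} with two provisos added: ``not critical'' in {\bf 1}, and $\beta_i\ge0$ in {\bf 2}. (We refer throughout to the arXiv version of \cite{W}.) Both provisos follow from {\bf 3}, so no case of the norm inequality is lost. If either is dropped, the theorem is false, already on $\R\times\R$.

\smallskip
(a) Take $p=2$, $q=4$, $\gamma=\delta=0$, $\alpha_1=\frac18$, $\alpha_2=\frac38$. Then (\ref{classical}) and (\ref{case1})-(\ref{case3}) hold. But $\beta_1<0$, so $\A_1=\infty$ and {\bf 3} fails. The constraint $\beta_i\ge0$ is derived in \cite[(4.4)]{W}; it is only missing from the statement there.

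\smallskip
(b) Take $p=q=2$, $\gamma=\frac34$, $\delta=0$, $\alpha_1=\frac12$, $\alpha_2=\frac14$. For every rectangle,
\[
\A_1(\Q)^2\le\ell_2^{-1/2}\int_{\Q_2}\int_\R|x|^{-3/2}dx_1dx_2\approx\ell_2^{-1/2}\int_{\Q_2}|x_2|^{-1/2}dx_2\lesssim1 .
\]
But $\alpha_1-\N_1/p=\delta$. Hence (\ref{case1}) fails, and so does {\bf 3}, by Proposition \ref{testing} below. The passage from $\A_1<\infty$ to strict inequalities in \cite{W} rests on an exchange of limits, in (4.5) there, which is not valid in this example.

\smallskip
Condition {\bf 4} is a substitute for {\bf 1} that needs no proviso. The appendix, which is not used in the proof, determines exactly when $\A_1<\infty$, critical indices included.
\end{remark}

\noindent{\bf Sketch of Proof:} In section 3, we divide $\R^\N\times\R^\N$ into $2n$ regions and rewrite condition {\bf 2}. Section 4 obtains the necessary constraints by testing. In section 5, we bound the weights on each region by product weights. Section 6 applies {\bf Theorem A} in each factor and concludes.

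\section{Decomposition and symmetry}
Define
\[
K(x,y)=|x|^{-\gamma}|y|^{-\delta}\prod_{i=1}^n|x_i-y_i|^{\alpha_i-\N_i}.
\]
We ignore the null set on which some $x_i$, $y_i$ or $x_i-y_i$ vanishes. By duality, {\bf 3} says that
\begin{equation}\label{form}
\iint K(x,y)f(y)g(x)\,dxdy\lesssim\|f\|_{\Leb^p}\|g\|_{\Leb^{q'}},\qquad f,g\ge0 .
\end{equation}
The domain of integration is covered by the $2n$ regions
\[
\Omega_j=\big\{|x|\le|y|\le\sqrt n\,|y_j|\big\},\qquad
\Omega_j^*=\big\{|y|\le|x|\le\sqrt n\,|x_j|\big\},\qquad j=1,\ldots,n.
\]
Exchanging $x$ with $y$ and $f$ with $g$ amounts to the substitution
\begin{equation}\label{symmetry}
(p,q,\gamma,\delta)\longrightarrow(q',p',\delta,\gamma).
\end{equation}
It exchanges $\Omega_j$ with $\Omega_j^*$. It preserves $\beta_i$, $\A_r$ and each of the conditions {\bf 1}-{\bf 4}.

\begin{prop}\label{rewrite}
Condition {\bf 2} holds if and only if
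\begin{equation}\label{homog}
\beta_1,\ldots,\beta_n\ge0,\qquad \beta_1+\cdots+\beta_n=\gamma+\delta
\end{equation}
and
\begin{equation}\label{subsets}
\alpha_S-\frac{\N_S}{p}<\delta,\qquad \alpha_S-\frac{\N_S}{q'}<\gamma\qquad\hbox{for every }S\neq\emptyset .
\end{equation}
\end{prop}

\pf The equations in (\ref{classical}) and (\ref{homog}) are the same, so we may assume (\ref{homog}) in both directions. Then $\gamma+\delta\ge0$, and $\alpha_i-\N_i/p=\beta_i-\N_i/q$ gives
\begin{equation}\label{identity}
\delta-\Big(\alpha_S-\frac{\N_S}{p}\Big)=\frac{\N_S}{q}+\beta_{S^c}-\gamma .
\end{equation}
Suppose (\ref{subsets}). It contains (\ref{case1})-(\ref{case3}). For $S=\{1,\ldots,n\}$ it reads $\gamma<\N/q$ and $\delta<\N/p'$, by (\ref{identity}) and (\ref{symmetry}).

Conversely, suppose {\bf 2}. By symmetry, it is enough to check the first inequality in (\ref{subsets}). If $\gamma\le0$, the right side of (\ref{identity}) is positive. If $\gamma>0$ and $\delta>0$, use (\ref{case3}). If $\gamma>0\ge\delta$, then each $\alpha_i-\N_i/p$ is less than $\delta\le0$ by (\ref{case1}), and hence so is every nonempty sum of them. \done

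\section{Necessary constraints}

\begin{prop}\label{testing}
Condition {\bf 3} implies condition {\bf 1}.
\end{prop}

\pf On $\Q\times\Q$ we have $K(x,y)\gtrsim\omega(x)\sigma(y)^{-1}\prod_i\ell_i^{\alpha_i-\N_i}$. Take the supremum in (\ref{form}) over $f,g$ of norm one supported in $\Q$. This gives
\[
\A_1(\Q)=\prod_{i=1}^n\ell_i^{\alpha_i-\N_i}\,\|\omega\|_{\Leb^q(\Q)}\|\sigma^{-1}\|_{\Leb^{p'}(\Q)}\lesssim1 .
\]
Suppose that the indices are critical. By symmetry, let $\alpha_S-\N_S/p=\delta$ with $S\ne\emptyset$. The sets
\[
E_k=\big\{y:\ 2^k\le|y_i|<2^{k+1}\hbox{ for }i\in S,\ \ |y_i|\le1\hbox{ for }i\notin S\big\},\qquad k\ge1,
\]
are disjoint. For $\frac12\le|x|\le1$ and $y\in E_k$, we have
$K(x,y)\gtrsim2^{k(\alpha_S-\N_S-\delta)}\approx|E_k|^{-1/p'}$.
Let $g$ be the indicator of $\{\frac12\le|x|\le1\}$ and $f=\sum_{k=1}^m|E_k|^{-1/p}\chi_{E_k}$. Then (\ref{form}) gives $m\lesssim m^{1/p}$ for every $m$, which is impossible because $p>1$. \done

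\begin{prop}\label{necessary}
Let $r\ge1$ and $\A_r<\infty$. Then (\ref{homog}) holds, and
\begin{equation}\label{closed}
\gamma\le\frac{\N_S}{qr}+\beta_{S^c},\qquad \delta\le\frac{\N_S}{p'r}+\beta_{S^c}\qquad\hbox{for every }S\ne\emptyset .
\end{equation}
\end{prop}

\pf For $\Q\subset[1,2]^\N$ we have $\A_r(\Q)\approx\prod_i\ell_i^{\beta_i}$, so every $\beta_i\ge0$. Dilating $\Q$ about the origin by $t>0$ multiplies $\A_r(\Q)$ by $t^{\beta_1+\cdots+\beta_n-\gamma-\delta}$, so this exponent is zero. This proves (\ref{homog}).

Let $0<\lambda<\frac12$. Take $\Q_i=[0,1]^{\N_i}$ for $i\in S$ and $\Q_i=[0,\lambda]^{\N_i}$ for $i\notin S$. We have $|x|\approx1$ on at least half of $\Q$, so the average of $\sigma^{-p'r}$ is $\gtrsim1$. Writing $x_S=(x_i)_{i\in S}$, we have $|x|\approx|x_S|$ on the part of $\Q$ where $\lambda\le|x_S|\le1$. Polar coordinates in $x_S$ give
\begin{equation}\label{thin}
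\A_r^{qr}\gtrsim\lambda^{qr\beta_{S^c}}\int_\lambda^1t^{\N_S-\gamma qr}\,\frac{dt}{t}\gtrsim\lambda^{qr\beta_{S^c}+\N_S-\gamma qr},
\end{equation}
where the last step keeps only $\lambda<t<2\lambda$. Letting $\lambda\to0$ proves the first inequality in (\ref{closed}). The second follows by symmetry. \done

\section{Pointwise estimate by product weights}

\noindent{\bf Principal Lemma:} {\it Assume (\ref{homog})-(\ref{subsets}) and fix $j$. There are real numbers $\gamma_i,\delta_i$ with
\begin{equation}\label{factor}
\gamma_i<\frac{\N_i}{q},\qquad\delta_i<\frac{\N_i}{p'},\qquad\gamma_i+\delta_i=\beta_i\ge0,\qquad i=1,\ldots,n,
\end{equation}
such that
\begin{equation}\label{pointwise}
|x|^{-\gamma}|y|^{-\delta}\lesssim\prod_{i=1}^n|x_i|^{-\gamma_i}|y_i|^{-\delta_i},\qquad(x,y)\in\Omega_j .
\end{equation}}

\pf For a small $\ve>0$, put
\begin{equation}\label{choice}
\delta_j=\alpha_j-\frac{\N_j}{p}+\ve,\qquad
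\delta_i=\Big(\alpha_i-\frac{\N_i}{p}+\ve\Big)_+\quad\hbox{for }i\ne j,
\end{equation}
and let $\gamma_i=\beta_i-\delta_i$ for all $i$. Since $\delta_i>\alpha_i-\N_i/p=\beta_i-\N_i/q$, we have $\gamma_i<\N_i/q$. The number $\alpha_i-\N_i/p$ is strictly less than both $\N_i/p'$ and $\beta_i$, and $\beta_i\ge0$. So for small $\ve$ we have $\delta_i<\N_i/p'$ and $\delta_i\le\beta_i$. This proves (\ref{factor}) and shows that every $\gamma_i\ge0$.

Next, $\sum_i\delta_i\le\alpha_S-\N_S/p+n\ve$ for the nonempty set $S=\{j\}\cup\{i:\delta_i>0\}$. By (\ref{subsets}), the number $\theta=\delta-\sum_i\delta_i$ is positive for small $\ve$. By (\ref{homog}), $\sum_i\gamma_i=\gamma+\theta$. Therefore
\[
|x|^{-\gamma}|y|^{-\delta}=\Big(\frac{|x|}{|y|}\Big)^{\theta}\prod_{i=1}^n|x|^{-\gamma_i}|y|^{-\delta_i}.
\]
On $\Omega_j$ the first factor is at most $1$. We have $|x|^{-\gamma_i}\le|x_i|^{-\gamma_i}$ for all $i$, because $\gamma_i\ge0$. Likewise $|y|^{-\delta_i}\le|y_i|^{-\delta_i}$ for $i\ne j$. The remaining exponent $\delta_j$ may have either sign, but $|y|\approx|y_j|$ on $\Omega_j$. \done

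\section{Proof of Theorem A*}

\noindent{\bf 2 implies 3.} We first recall the iteration argument. Let $T_1,T_2$ be integral operators with nonnegative kernels, acting in separate variables, each bounded from $\Leb^p$ to $\Leb^q$. For $f\ge0$,
\begin{equation}\label{tensor}
\|T_1T_2f\|_{\Leb^q}
\lesssim\Big\|\,\|T_2f\|_{\Leb^p(dy_1)}\Big\|_{\Leb^q(dx_2)}
\le\Big\|\,\|T_2f\|_{\Leb^q(dx_2)}\Big\|_{\Leb^p(dy_1)}
\lesssim\|f\|_{\Leb^p}.
\end{equation}
The middle step is Minkowski's integral inequality, valid because $p\le q$. By induction, the same holds for $n$ operators.

By Proposition \ref{rewrite} and the {\bf Principal Lemma},
\[
K(x,y)\lesssim\prod_{i=1}^n|x_i|^{-\gamma_i}\,|x_i-y_i|^{\alpha_i-\N_i}\,|y_i|^{-\delta_i},\qquad(x,y)\in\Omega_j .
\]
The relations (\ref{factor}) are exactly the hypotheses (\ref{classical}) for $\alpha_i,\gamma_i,\delta_i$ on $\R^{\N_i}$. By {\bf Theorem A}, the $i$-th factor is the kernel of a bounded operator from $\Leb^p(\R^{\N_i})$ to $\Leb^q(\R^{\N_i})$. Hence (\ref{tensor}) and H\"older's inequality bound the part of (\ref{form}) over $\Omega_j$. The symmetry (\ref{symmetry}) bounds the part over $\Omega_j^*$. Adding the $2n$ parts proves {\bf 3}.

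\medskip
\noindent{\bf 3 implies 1.} This is Proposition \ref{testing}.

\medskip
\noindent{\bf Each of 1 and 4 implies 2.} Proposition \ref{necessary} gives (\ref{homog}) and (\ref{closed}). By (\ref{identity}) and symmetry, (\ref{closed}) implies (\ref{subsets}) when $r>1$. When $r=1$, it implies (\ref{subsets}) with $\le$ in place of $<$, and equality is excluded because the indices are not critical. Now apply Proposition \ref{rewrite}.

\medskip
\noindent{\bf 2 implies 4.} For $r>1$, define new indices by
\[
\tilde q=qr,\qquad\tilde p\,'=p'r,\qquad\tilde\alpha_i=\beta_i+\N_i\Big(\frac1{\tilde p}-\frac1{\tilde q}\Big),
\]
and keep $\gamma,\delta$. Then $1<\tilde p<\tilde q<\infty$, and the $\beta_i$ do not change, so (\ref{homog}) still holds. For $r$ close to $1$, the strict inequalities (\ref{subsets}) and $0<\tilde\alpha_i<\N_i$ persist. By the implications already proved, the Muckenhoupt characteristic of the new indices is finite. That characteristic is $\A_r$. \done

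\appendix
\section{The Muckenhoupt characteristic at critical indices}
The next result identifies all examples of the kind given in Remark \ref{corrections}(b).

\begin{prop}
We have $\A_1<\infty$ if and only if (\ref{homog}) holds and (\ref{closed}) holds with $r=1$, both inequalities being strict whenever $\beta_{S^c}=0$.
\end{prop}

\pf Necessity follows from Proposition \ref{necessary} and its proof. Indeed, if $\beta_{S^c}=0$, the integral in (\ref{thin}) stays bounded as $\lambda\to0$. So $\gamma q<\N_S$, and by symmetry $\delta p'<\N_S$.

For sufficiency, the choice $S=\{1,\ldots,n\}$ gives $\gamma q<\N$ and $\delta p'<\N$. After dilating and relabeling, assume $1=\ell_1\ge\cdots\ge\ell_n$. If $\Q$ is at distance $d\ge1$ from the origin, then $\A_1(\Q)\lesssim d^{-\gamma-\delta}\le1$. So we may assume $|x|\lesssim1$ on $\Q$.

Put $S_k=\{1,\ldots,k\}$, and $\tau_k=\ell_{k+1}/\ell_k$ for $k<n$. For $0<\tau\le1$, let $\Phi(b,\tau)=\tau^{-b_+}$ if $b\ne0$, and $\Phi(0,\tau)=1+\log(1/\tau)$. Thus $\Phi\ge1$. We claim that
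\begin{equation}\label{average}
\frac1{|\Q|}\int_\Q|x|^{-a}dx\lesssim\prod_{k=1}^{n-1}\Phi(a-\N_{S_k},\tau_k),\qquad a<\N .
\end{equation}
This is clear for $a\le0$. For $a>0$, note that the proportion of $\Q$ lying in $\{|x|<t\}$ is $\lesssim\prod_i\min\{1,t/\ell_i\}^{\N_i}$. Hence the left side of (\ref{average}) is
\[
\lesssim1+\int_0^1\varphi(t)\frac{dt}{t},\qquad\varphi(t)=t^{-a}\prod_{i=1}^n\min\{1,t/\ell_i\}^{\N_i}.
\]
Set $\ell_{n+1}=0$. For $\ell_{k+1}<t\le\ell_k$, we have $\varphi(t)=(t/\ell_k)^{\N_{S_k}-a}\prod_{h<k}\tau_h^{\N_{S_h}-a}$. Integrating over these $n$ intervals gives (\ref{average}).

Apply (\ref{average}) with $a=\gamma q$ and $a=\delta p'$. Since $\prod_i\ell_i^{\beta_i}=\prod_{k<n}\tau_k^{\beta_{S_k^c}}$, it remains to bound, for each $S=S_k$ and $0<\tau\le1$,
\[
\tau^{\beta_{S^c}}\,\Phi(qu,\tau)^{1/q}\,\Phi(p'v,\tau)^{1/p'},\qquad u=\gamma-\frac{\N_S}{q},\quad v=\delta-\frac{\N_S}{p'} .
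\]
If $u,v<0$, this is at most $1$. If $u,v\ge0$, then $u+v=\beta_{S^c}+\alpha_S-\N_S<\beta_{S^c}$, so a positive power of $\tau$ absorbs any logarithm. If $u\ge0>v$, then $u\le\beta_{S^c}$ by (\ref{closed}). A logarithm occurs only when $u=0$, and then $\beta_{S^c}>0$ by the strictness assumption. The case $v\ge0>u$ is symmetric. \done

\begin{thebibliography}{9}
\bibitem{HL} G. H. Hardy and J. E. Littlewood, {\it Some properties of fractional integrals I}, Math. Z. {\bf 27} (1928), 565-606.

\bibitem{MW} B. Muckenhoupt and R. L. Wheeden, {\it Weighted norm inequalities for fractional integrals}, Trans. Amer. Math. Soc. {\bf 192} (1974), 261-274.

\bibitem{SaWa} E. T. Sawyer and Z. Wang, {\it Weighted inequalities for product fractional integrals}, arXiv:1702.03870. See also {\it The product Stein-Weiss theorem}, Studia Math. {\bf 256} (2021).

\bibitem{SaWh} E. T. Sawyer and R. L. Wheeden, {\it Weighted inequalities for fractional integrals on Euclidean and homogeneous spaces}, Amer. J. Math. {\bf 114} (1992), 813-874.

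\bibitem{SW} E. M. Stein and G. Weiss, {\it Fractional integrals on $n$-dimensional Euclidean space}, J. Math. Mech. {\bf 7} (1958), 503-514.

\bibitem{SuW1} C. Sun and Z. Wang, {\it On the end-point of Stein-Weiss inequality}, arXiv:2412.19528.

\bibitem{SuW2} C. Sun and Z. Wang, {\it Stein-Weiss inequality revisit on Heisenberg group}, arXiv:2511.00845.

\bibitem{W} Z. Wang, {\it Stein-Weiss inequality on product spaces}, arXiv:1807.01018; Rev. Mat. Iberoam. {\bf 37} (2021), 1641-1667.
\end{thebibliography}

\end{document}
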